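\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hh}{\widehat{h}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Translation Distance and Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational plane cuts a fibred cone of a hyperbolic three-manifold in a
sector, and the sector has a Hirzebruch--Jung continued fraction. We
show that its coefficients bound the curve complex translation
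distances of the monodromies, and equal them after passing to a
suitable abelian cover. So every closed hyperbolic three-manifold has a
finite cover with any number of fibrations, of any prescribed distances
greater than one. We also prove a converse to Schleimer's finiteness
theorem: every finite symmetric set of primitive vectors in $\ZZ^2$ is
exactly the set of strongly irreducible fibrations of some closed
hyperbolic three-manifold.
\end{abstract}
\maketitle

\section{Introduction}

The {\em translation distance} of a surface automorphism is the least
distance it moves a vertex of the curve complex. The automorphism is
{\em strongly irreducible} when this is at least two.
Schleimer~\cite{Schleimer} proved that only finitely many fibrations of
a closed orientable three-manifold have strongly irreducible monodromy.
He asked how these are placed among the fibred faces of the Thurston
norm ball.

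This paper answers that question for hyperbolic manifolds with
$b_1=2$, and along every rational plane of cohomology in general. The
strongly irreducible classes in a plane lie in the Hilbert bases of the
fibred sectors. In a deep abelian cover every interior member of these
bases is strongly irreducible, and its translation distance is {\em
exactly} the matching continued fraction coefficient.

There are two applications. First, when $b_1=2$, finiteness and symmetry
are the only restrictions on the set of strongly irreducible classes.
The second concerns rigidity. If the translation distance is large
compared with the genus $g$ of the fibre, then the fibre is the unique
incompressible surface of least genus~\cite{Schleimer}, the Heegaard
genus is $2g+1$~\cite{BachmanSchleimer}, and so is the rank of the
fundamental group~\cite{BiringerSouto}. We show that no threshold
independent of $g$ gives any of these conclusions, in any
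commensurability class.

Section~\ref{Definitions} states the theorems. Section~\ref{Cones}
translates between the fibred cone and the dynamics on a cyclic cover of
the fibre. The formula is proved in Section~\ref{Distance} and applied
in Section~\ref{Realization}. We do not obtain a complete description
when $b_1\geq 3$; this is among the questions of
Section~\ref{Questions}.

Ichihara, Kobayashi and Rieck~\cite{IKR} made Schleimer's theorem
effective by bounding the genus of the fibre. The {\em stable}
translation length of classes going to infinity in a fixed cone is
studied in~\cite{KinShin,BSW,BKSW} and, for the arc complex,
in~\cite{Strenner}. Those papers concern lengths that tend to zero,
while ours concerns the finitely many classes of large distance. From
Baik, Shin and Wu~\cite{BSW} and Strenner~\cite{Strenner} we take the
idea of reading intersections in an abelian cover from Fried's cone. Our
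upper bound adapts Kakimizu's use of an infinite cyclic
cover~\cite{Kakimizu}. The lower bound uses the balance times of Masur
and Minsky~\cite{MasurMinsky}.

\section{Definitions and Examples}
\label{Definitions}

This section defines the coefficient of a fibred class and states the
results.

Let $M$ be a closed, orientable, hyperbolic three-manifold. A {\em
fibred class} is a primitive class $\phi\in H^1(M;\ZZ)$ represented by a
fibration over the circle. It determines the fibre $F$, which is
connected, and the monodromy $h$, which is pseudo-Anosov. Put
\[
\tau(\phi)=\tau(h)=\min_\gamma d(\gamma,h(\gamma)),
\]
where $d$ is distance in the one-skeleton of the curve complex of $F$.
So $\tau(\phi)\geq 1$. We call $\phi$ {\em strongly irreducible} if
$\tau(\phi)\geq 2$.

By Thurston~\cite{ThurstonNorm}, the fibred classes are the primitive
classes in the open cones over certain top-dimensional faces of a
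compact rational polytope. This polytope is the unit ball of a norm with
$\|\phi\|=-\chi(F)$.

\begin{define}
A {\em plane} for $M$ is a rank two direct summand
$\Lambda\subset H^1(M;\ZZ)$. For $K\geq 1$ let $M_K$ be the cover, of
degree $K^2$, with fundamental group
\[
\{\gamma\in\pi_1(M) : K \text{ divides } \psi(\gamma)
\text{ for all } \psi\in\Lambda\}.
\]
Then $\frac1K\Lambda$ is a plane for $M_K$. Its fibred classes are the
classes $\phi_K=\phi/K$, with $\phi\in\Lambda$ fibred.
\end{define}

A {\em sector} in $\Lambda\otimes\RR$ is the closed convex cone on two
independent lattice vectors. If $\phi\in\Lambda$ is fibred then the
closed fibred cone containing $\phi$ meets $\Lambda\otimes\RR$ in a
sector $C(\phi)$, with $\phi$ in its interior.

We recall some standard facts; see~\cite[Section~2.6]{Fulton}. The {\em
Hilbert basis} of a sector consists of its nonzero lattice points that
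are not sums of two others. Write these in angular order as
$v_0,\dots,v_{n+1}$, so $v_0$ and $v_{n+1}$ lie on the boundary. Each
consecutive pair is a basis of $\Lambda$, and
\begin{equation}
\label{Recurrence}
v_{i-1}+v_{i+1}=w_iv_i \qquad (1\leq i\leq n)
\end{equation}
for integers $w_i\geq 2$. The {\em Hirzebruch--Jung continued fraction}
of the sector is $w_1-1/(w_2-1/(\cdots-1/w_n))$. Every finite sequence
of integers $w_i\geq 2$ comes from some sector in $\ZZ^2$.

\begin{define}
Let $\phi\in\Lambda$ be fibred and let $v_0,\dots,v_{n+1}$ be the
Hilbert basis of $C(\phi)$. The {\em coefficient} of $\phi$ is
$w(\phi)=w_i$ if $\phi=v_i$, and $w(\phi)=1$ if $\phi$ is not in the
Hilbert basis.
\end{define}

\begin{example}
For $d\geq 2$ the sector on $(d,-1)$ and $(-1,d)$ has Hilbert basis
$(d,-1)$, $(1,0)$, $(0,1)$, $(-1,d)$. The two middle vectors have
coefficient $d$. All other primitive interior vectors have coefficient
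one.
\end{example}

The main result is the following.

\medskip\noindent
{\bf Theorem~\ref{Main}.}
{\em Let $\Lambda$ be a plane for $M$. Then $\tau(\phi)\leq w(\phi)$ for
every fibred class $\phi\in\Lambda$. Furthermore there is a $K_0$ such
that
\[
\tau(\phi_K)=w(\phi)
\]
for every $K\geq K_0$ and every fibred class $\phi\in\Lambda$.}
\medskip

Other abelian covers change the continued fraction at will. This gives:

\medskip\noindent
{\bf Theorem~\ref{Virtual}.}
{\em Let $M$ be any closed, orientable, hyperbolic three-manifold and
let $w_1,\dots,w_n\geq 2$ be integers. Some finite cover of $M$ has
distinct fibred classes $\phi_1,\dots,\phi_n$, lying over a single face,
with $\tau(\phi_i)=w_i$.}

\medskip\noindent
{\bf Corollary~\ref{Genus}.}
{\em For every such $M$, every $d\geq 2$ and every $\epsilon>0$, some
finite cover of $M$ fibres with translation distance $d$ and has
Heegaard genus less than $\epsilon$ times the genus of the fibre.}
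\medskip

The last theorem is the converse to Schleimer's.

\medskip\noindent
{\bf Theorem~\ref{Converse}.}
{\em Let $A=-A$ be a finite set of primitive vectors in $\ZZ^2$. There
is a $d_0\geq 2$ with the following property. Suppose that
$D\colon A\to\ZZ$ satisfies $D(\phi)=D(-\phi)\geq d_0$. Then there is a
closed, orientable, hyperbolic three-manifold $M$ with
$H^1(M;\ZZ)=\ZZ^2$ whose set of strongly irreducible fibred classes is
exactly $A$, and $\tau(\phi)=D(\phi)$ for all $\phi\in A$.}
\medskip

\begin{remark}
Theorem~\ref{Main} gives a necessary condition for any $b_1$. If a
fibred class is a sum of two nonzero integral classes in its closed
fibred cone, then it has coefficient one in the plane containing them.
So it is not strongly irreducible.
\end{remark}

\section{Cones and cyclic covers}
\label{Cones}

Here we collect what is needed about the suspension flow. Fix a plane
$\Lambda$, a fibred class $\phi\in\Lambda$ with fibre $F$ and monodromy
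$h$, and a class $u$ such that $\{\phi,u\}$ is a basis of $\Lambda$.
There are rational numbers $a<b$ with
\[
C(\phi)=\{x\phi+yu : x+ay\geq 0 \text{ and } x+by\geq 0\}.
\]

\begin{lemma}
\label{Coefficient}
$w(\phi)=\lceil b\rceil-\lfloor a\rfloor$.
\end{lemma}

\begin{proof}
The points of $C(\phi)$ in $u+\ZZ\phi$ are $p+j\phi$, $j\geq0$, where
$p=u-\lfloor a\rfloor\phi$. Those in $-u+\ZZ\phi$ are $q+j\phi$,
$j\geq 0$, where $q=\lceil b\rceil\phi-u$. Note that
$p+q=(\lceil b\rceil-\lfloor a\rfloor)\phi$.

If $\phi=v_i$ then $v_{i-1}$ and $v_{i+1}$ lie one in each of these
cosets. Being indecomposable they are $p$ and $q$, and we
use~\eqref{Recurrence}. Otherwise $\phi$ has positive coprime
coordinates in some basis $\{v_i,v_{i+1}\}$. Its two Farey parents lie
in $C(\phi)$, one in each coset, and sum to $\phi$. Thus
$\lceil b\rceil-\lfloor a\rfloor\leq 1$, with equality because $a<b$.
\end{proof}

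\begin{lemma}[Fried~\cite{Fried}]
\label{FriedCone}
A class lies in the closed fibred cone of $\phi$ if and only if it is
nonnegative on every closed orbit of the suspension flow of $h$.
\end{lemma}

So $[a,b]$ is the closed convex hull of the ratios
$u(\gamma)/\phi(\gamma)$, taken over closed orbits $\gamma$. It also
follows that $C(\phi)$, as a subset of $\Lambda\otimes\RR$, is unchanged
by passing to a finite cover. In particular $w(\phi_K)=w(\phi)$.

Since $(\phi,u)\colon\pi_1(M)\to\ZZ^2$ is onto, $u$ defines a connected
infinite cyclic cover $\hF\to F$. Let $T$ generate its deck group and
fix a continuous $\theta\colon\hF\to\RR$ with $\theta\circ T=\theta+1$.
The $\ZZ^2$--cover of $M$ is $\hF\times\RR$, with the flow along the
second factor. The deck transformation $(1,0)$ has the form
$(x,s)\mapsto(\hh^{-1}x,s+1)$, where $\hh$ is a lift of $h$ commuting
with $T$. Closed orbits, possibly multiply covered, with
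$(\phi,u)=(n,k)$ come from the points $x$ satisfying $\hh^nx=T^kx$. The
fibre of $\phi_K$ is $F_K=\hF/\langle T^K\rangle$ and its monodromy is
induced by $\hh^K$.

Give $F$ the singular flat metric in which $h$ stretches horizontally,
and contracts vertically, by a factor $\lambda>1$. Choose a Markov
partition for $h$~\cite[Expos\'es 9 and 10]{FLP} and lift each rectangle
once to $\hF$. The {\em transition graph} has these lifts as vertices.
It has an edge from $R$ to $R'$, with {\em displacement} $k$, for each
component of $\hh(\operatorname{int}R)\cap T^k(\operatorname{int}R')$.
This graph is strongly connected. A directed path has {\em type} $(n,k)$
if it has $n$ edges and total displacement $k$.

\begin{lemma}
\label{Paths}
There is a constant $B_0>0$ with the following properties.
\begin{enumerate}
\item $an-B_0\leq\theta(\hh^nx)-\theta(x)\leq bn+B_0$ for all
$x\in\hF$ and $n\geq0$.
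\item If $n,k\in\ZZ$ and $an+B_0\leq k\leq bn-B_0$, then there is a path
of type $(n,k)$ from any vertex to any vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a'$ and $b'$ be the least and greatest values of $k/n$ over the
simple cycles. Any path decomposes into simple cycles and a path of
bounded length. This proves (1) with $a',b'$ in place of $a,b$. Applying
it to periodic points gives $[a,b]\subset[a',b']$. Conversely a cycle of
type $(n,k)$ yields a point with $\hh^nx=T^kx$. So $[a',b']=[a,b]$.

We claim that the types of the cycles generate $\ZZ^2$. If not, they are
killed by a surjection $\ZZ^2\to\ZZ/p$. This surjection defines a
connected cover of $M$ for which the lifted transition graph is $p$
disjoint copies of the original. The lifted flow then has no dense
orbit. That is impossible, as it is the suspension flow of a
pseudo-Anosov map of a connected surface.

Let $S$ be the semigroup generated by $0$ and the types of the simple
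cycles. It spans the cone $E=\{(n,k): an\leq k\leq bn\}$. Each lattice
point of $E$ is an element of $S$ plus one of finitely many remainders.
By the claim each remainder is a difference of elements of $S$. Hence
$S$ contains all lattice points of some translate of $E$.

For each pair of vertices fix a path from the first to the second that
visits every vertex. Inserting cycles adds any element of $S$ to its
type. This proves (2), for $B_0$ large.
\end{proof}

\section{Translation distance}
\label{Distance}

We keep the notation of Section~\ref{Cones} and write $w=w(\phi)$ and
$i(\cdot,\cdot)$ for geometric intersection number. The upper bound
comes first.

\begin{define}
An open set $V\subset\hF$ is a {\em half} if
$\{\theta<-r\}\subset V\subset\{\theta<r\}$ for some $r$. A {\em
frontier curve} of $V$ is a simple closed curve $c\subset V$, essential
in $\hF$, with $i(c,c')=0$ for every closed curve $c'\subset V$.
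\end{define}

\begin{lemma}
\label{Frontier}
Every half has a frontier curve.
\end{lemma}

\begin{proof}
Let $V_0$ be the component of $V$ containing a neighborhood of the
negative end of $\hF$. Exhaust $V_0$ by connected subsurfaces
$Y_1\subset Y_2\subset\cdots$ that are closed in $\hF$, have compact
boundary, and contain a neighborhood of that end. Add to $Y_j$ its
complementary disks, obtaining $Z_j$. The $Z_j$ are nested and have
nonempty essential boundary contained in $V_0$. They all lie in one
subsurface $Z$, made in the same way from a subsurface containing
$\{\theta\leq r\}$.

The compact surfaces $\overline{Z_{j+1}- Z_j}$ have nonpositive Euler
characteristics, with sum at least $\chi(\overline{Z- Z_1})$. So for
large $j$ they are unions of annuli. An annulus that is not a collar
lowers the number of boundary circles. Thus from some $j$ onward only
collars are added.

Let $c$ be a boundary circle of this $Z_j$. A closed curve in $V$ either
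misses $V_0$, and so misses $c$, or is homotopic into the interior of
$Z_j$.
\end{proof}

\begin{proposition}
\label{Upper}
$\tau(\phi)\leq w$.
\end{proposition}

\begin{proof}
Add a multiple of $\phi$ to $u$ so that $\lfloor a\rfloor=0$. By
Lemma~\ref{Coefficient} we then have $[a,b]\subset[0,w]$. Let $G$ be the
semigroup of maps $\hh^nT^k$ with $k\leq0$ and $k+wn\leq 0$. By
Lemma~\ref{Paths}(1), no element of $G$ increases $\theta$ by more than
$B_0$: use $b\leq w$ when $n\geq0$ and $a\geq0$ when $n<0$. Therefore
\[
U=\bigcup_{g\in G}g(\{\theta<0\})
\]
is a half. Since $G$ contains $T^{-1}$, $\hh^{-1}$ and $\hh T^{-w}$,
\[
U\subset TU \qquad\text{and}\qquad U\subset\hh U\subset T^wU.
\]
For $0\leq j\leq w$ put $U_j=\hh U\cup T^jU$. Then $U_0=\hh U$,
$U_w=T^wU$, and
\[
U_j\subset U_{j+1}\subset TU_j \qquad (0\leq j<w).
\]
So the translates of $U_j$ and $U_{j+1}$ under powers of $T$ are totally
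ordered by inclusion.

Let $c$ be a frontier curve of $U$. Choose frontier curves $c_j$ of
$U_j$, with $c_0=\hh c$ and $c_w=T^wc$. By definition, frontier curves
of nested halves have intersection number zero. Pass to geodesics in a
hyperbolic metric lifted from $F$. Then no two translates of $c_j$ and
$c_{j+1}$ cross. So $c_j$ and $c_{j+1}$ project to simple closed
geodesics of $F$ that are disjoint or equal. If $\gamma$ is the
projection of $c$, these form a path of length at most $w$ from
$h(\gamma)$ to $\gamma$.
\end{proof}

\begin{remark}
Applied to the $n$--fold cyclic cover of $M$, the proposition gives
$\tau(h^n)\leq\lceil nb\rceil-\lfloor na\rfloor$. So $h^n$ can be
strongly irreducible only if the open interval $(na,nb)$ contains an
integer.
\end{remark}

For the lower bound we give each saddle connection $e$ of $\hF$ a time
and a position. As $h$ is pseudo-Anosov, $e$ is neither horizontal nor
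vertical. Let $t(e)$ be the least integer $t$ for which $\hh^te$ has
absolute slope at most one. Let $x(e)$ be the value of $\theta$ at the
midpoint of $\hh^{t(e)}e$. Then
\begin{equation}
\label{Equivariance}
(t,x)(Te)=(t,x)(e)+(0,1), \qquad (t,x)(\hh e)=(t,x)(e)-(1,0).
\end{equation}
Two segments {\em cross} if they meet transversely at a nonsingular
point.

\begin{lemma}
\label{Crossing}
There is a constant $B>0$ with the following property. Let $e,e'$ be
saddle connections of $\hF$ and put $s=t(e')-t(e)$. If
\[
as+B\leq x(e')-x(e)\leq bs-B
\]
then $e$ and $e'$ cross.
\end{lemma}

\begin{proof}
Say that a straight segment {\em spans} a rectangle horizontally if a
subsegment runs through the rectangle from the interior of one vertical
side to the interior of the other. Define vertical spanning similarly.

Every sufficiently long segment of sufficiently small slope spans some
Markov rectangle horizontally. For suppose not, and fix a large $L$.
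Subsegments of length $L$ of the counterexamples accumulate, in $F$, on
a horizontal geodesic path. There are no horizontal saddle connections
or closed leaves, so this path contains an embedded nonsingular open arc
of length $L/2$. The horizontal sides of the rectangles have finite
total length. So for large $L$ the arc has a point that is off these
sides and is farther from both ends than the width of any rectangle.
Thus the arc spans a rectangle horizontally. So do all nearby segments,
a contradiction. The same holds with horizontal and vertical exchanged.

Let $\ell$ be the length of a shortest saddle connection. Let $\sigma$
be the middle subsegment of $\hh^{t(e)}e$ of length $\ell$. Its absolute
slope lies in $(\lambda^{-2},1]$. So there is an $m$, independent of
$e$, such that $\hh^m\sigma$ spans a rectangle horizontally and
$\hh^{-m}\sigma$ spans one vertically. On both segments $\theta$ is
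within a uniform distance of $x(e)$.

Hence there are a uniform constant $B_1$, vertices $R,R'$, and integers
$k,k'$ such that
\begin{itemize}
\item $\hh^{t(e)+m}e$ spans $T^kR$ horizontally, with $|k-x(e)|\leq B_1$;
\item $\hh^{t(e')-m}e'$ spans $T^{k'}R'$ vertically, with
$|k'-x(e')|\leq B_1$.
\end{itemize}
Take $B=B_0+2B_1+2m(|a|+|b|)$. By Lemma~\ref{Paths}(2) there is a path
of type $(s-2m,\,k'-k)$ from $R$ to $R'$. The Markov property carries
horizontal spanning along each edge of this path. So $\hh^{t(e')-m}e$
spans $T^{k'}R'$ horizontally, and therefore crosses $\hh^{t(e')-m}e'$.
\end{proof}

\begin{proposition}
\label{Lower}
$\tau(\phi_K)\geq w$ for all sufficiently large $K$.
\end{proposition}

\begin{proof}
Take $K$ so large that
\begin{equation}
\label{LargeK}
a+wB/K\leq\lfloor a\rfloor+1
\qquad\text{and}\qquad
b-wB/K\geq\lceil b\rceil-1.
\end{equation}
Suppose that $\gamma_0,\dots,\gamma_d$ is a path in the curve complex of
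$F_K$, where $\gamma_d$ is the image of $\gamma_0$ under the monodromy
and $1\leq d<w$. Represent each $\gamma_j$ by a flat geodesic that is a
concatenation of saddle connections. Choose one of these and lift it to
a saddle connection $e_j$ of $\hF$. We may take $e_d=\hh^Ke_0$.

Flat geodesics that cross have positive intersection number. Indeed the
universal cover is CAT$(0)$, so lifts through the crossing meet only
there and diverge, and their endpoints link. It follows that $e_{j+1}$
crosses none of the translates $T^{kK}e_j$, $k\in\ZZ$.

Put $s_j=t(e_j)-t(e_{j+1})$ and $x_j=x(e_j)-x(e_{j+1})$.
By~\eqref{Equivariance},
\[
\sum_{j=0}^{d-1}s_j=K, \qquad \sum_{j=0}^{d-1}x_j=0.
\]
By Lemma~\ref{Crossing}, no $y\in x_j+K\ZZ$ satisfies
$as_j+B\leq y\leq bs_j-B$. Let $y_j$ be the largest element of
$x_j+K\ZZ$ that is less than $as_j+B$. Then, whatever the sign of $s_j$,
\[
y_j<as_j+B \qquad\text{and}\qquad y_j+K>bs_j-B.
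\]
Now $\sum y_j=NK$ for some integer $N$. Sum the inequalities and divide
by $K$ to find
\[
N<a+dB/K \qquad\text{and}\qquad N+d>b-dB/K.
\]
By~\eqref{LargeK}, $N\leq\lfloor a\rfloor$ and $N+d\geq\lceil b\rceil$.
So $d\geq w$ by Lemma~\ref{Coefficient}, a contradiction.
\end{proof}

\begin{theorem}
\label{Main}
Let $\Lambda$ be a plane for $M$. Then $\tau(\phi)\leq w(\phi)$ for
every fibred class $\phi\in\Lambda$. Furthermore there is a $K_0$ such
that $\tau(\phi_K)=w(\phi)$ for every $K\geq K_0$ and every fibred class
$\phi\in\Lambda$.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{Upper}. Applied to $M_K$ it
gives $1\leq\tau(\phi_K)\leq w(\phi)$ for all $K$. This settles the
classes with $w(\phi)=1$. There are finitely many fibred cones, and each
sector has a finite Hilbert basis. So only finitely many classes remain.
Apply Proposition~\ref{Lower} to each of them.
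\end{proof}

\section{Prescribing the distances}
\label{Realization}

To use Theorem~\ref{Main} we must produce sectors. We first keep a
sector fixed and change its lattice.

\begin{theorem}
\label{Virtual}
Let $M$ be any closed, orientable, hyperbolic three-manifold and let
$w_1,\dots,w_n\geq 2$ be integers. Some finite cover of $M$ has distinct
fibred classes $\phi_1,\dots,\phi_n$, lying over a single face, with
$\tau(\phi_i)=w_i$.
\end{theorem}

\begin{proof}
Agol~\cite[Theorem~9.2]{Agol} proved that $M$ virtually fibres and that
a finite index subgroup of $\pi_1(M)$ surjects onto a free group of rank
two. So after passing to a finite cover there is a plane $\Lambda$
containing a fibred class $\phi$.

Choose a sector $C_0$ in $\ZZ^2\otimes\RR$ with coefficients
$w_1,\dots,w_n$. Choose a linear isomorphism $\QQ^2\to\Lambda\otimes\QQ$
taking $C_0$ to $C(\phi)$. After dividing it by a suitable positive
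integer, the image $\Lambda'$ of $\ZZ^2$ contains $\Lambda$.

Let $M'$ be the finite cover whose fundamental group consists of the
loops on which all classes of $\Lambda'$ are integral. This group maps
onto the lattice dual to $\Lambda'$, so $\Lambda'$ is a plane for $M'$.
The set $C(\phi)$ is a fibred sector for $M'$ and its coefficients with
respect to $\Lambda'$ are the $w_i$. Now apply Theorem~\ref{Main}.
\end{proof}

\begin{corollary}
\label{Genus}
For every such $M$, every $d\geq 2$ and every $\epsilon>0$, some finite
cover of $M$ fibres with translation distance $d$ and has Heegaard genus
less than $\epsilon$ times the genus of the fibre.
\end{corollary}

\begin{proof}
Use the coefficients $d,W,d$ and let $g_i$ be the genus of the fibre of
$\phi_i$. By~\eqref{Recurrence}, $\phi_1+\phi_3=W\phi_2$. The norm is
linear on the cone, so $(g_1-1)+(g_3-1)=W(g_2-1)$. Say $g_1\geq g_3$.
The fibration $\phi_2$ gives a Heegaard splitting of genus
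\[
2g_2+1\leq 5(g_2-1)\leq 10(g_1-1)/W.
\]
Take $W$ large.
\end{proof}

The same bound holds for the rank, and the fibre of $\phi_2$ is an
incompressible surface of much smaller genus than that of $\phi_1$. This
proves the claim about thresholds made in the introduction.

For Theorem~\ref{Converse} we need control of all the fibred cones, and
of the homology of the covers $M_K$.

\begin{proposition}
\label{Fan}
Suppose that $r\geq 3$ distinct rational lines through the origin cut
$\RR^2$ into sectors. There is a closed, orientable, hyperbolic
three-manifold $M$, with $H^1(M;\ZZ)=\ZZ^2$, whose closed fibred cones
are these sectors and which has $b_1(M_K)=2$ for infinitely many $K$.
\end{proposition}

\begin{proof}
Let $N$ be the circle bundle over the torus with Euler number one.
Identify $H^1(N;\ZZ)$ with the cohomology $\ZZ^2$ of the base. Let $z_i$
be a primitive homology class annihilated by the $i^{\rm th}$ line.
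Represent $z_i$ by a straight closed curve in the base and let
$L_i\subset N$ be a section over this curve. By general position the
$L_i$ are disjoint. Put $L=\bigcup L_i$ and let $X$ be its exterior. The
manifold $M$ will be a cyclic cover of $N$ branched along $L$.

Suppose that $\psi\in\ZZ^2$ is primitive and on none of the lines. The
corresponding linear map of the base to the circle fibres $N$ by tori
transverse to $L$. Let $g$ be the monodromy of the fibre, with its
points on $L$ marked. When the marked points are forgotten, $g$ is a
Dehn twist along a circle of the bundle $N$. In particular $g$ is not
periodic.

We claim that $g$ is pseudo-Anosov. If not, let $c$ be a curve of a
reducing system. Suppose that $c$ bounds a disk with at least two marked
points. The images of this disk contain equally many marked points, so
they are disjoint or equal. They sweep out a solid torus in $N$. The
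class of any $L_i$ in this solid torus is, up to sign, the class of the
core times the number of points of $L_i$ in the disk. The $z_i$ are
primitive and pairwise independent, so the disk has only one marked
point. This is a contradiction.

So $c$ is essential in the torus. Being periodic under the Dehn twist,
it is homotopic to a circle of the bundle. Complete $\psi$ to a basis
$\{\psi,u\}$. In the cyclic cover of the fibre given by $u$, the lifts
of $c$ cut the cylinder into annuli. A lift of a power of $g$ shifts all
of these by the same amount. So all marked points have the same mean
displacement. That is, $u(z_i)/\psi(z_i)$ does not depend on $i$. This
contradiction proves the claim.

We now choose the branched cover. Let $H=H_1(X;\ZZ)/\text{torsion}$. The
relations among the meridians $\mu_i$ in $H_1(X;\ZZ)$ are
$\sum_i\xi(z_i)\mu_i=0$, for $\xi\in\ZZ^2$. Since $r\geq3$, each $\mu_i$
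is nonzero in $H$.

For a character $\rho\colon H\to\CC^*$ write $H_1(X;\rho)$ for the
twisted homology. By the Wang sequence of the fibration $\psi$, this
vanishes at $\rho_0=s^\psi$ for generic $s\in\CC^*$. Take a finite cell
structure on $X$, with boundary matrices $\partial_1,\partial_2$ over
$\ZZ[H]$. In each choose a minor, as large as possible, that is nonzero
at $\rho_0$. Their product is a nonzero $\Delta\in\ZZ[H]$ with
\begin{equation}
\label{Acyclic}
\Delta(\rho)\neq0 \quad\Longrightarrow\quad H_1(X;\rho)=0.
\end{equation}

Choose a homomorphism $\nu\colon H\to\ZZ$ that is nonzero on every
$\mu_i$ and takes distinct values on the monomials of $\Delta$. Then
$\Delta(s^\nu)$ is a nonzero Laurent polynomial in $s$. Fix a large
prime $m$, dividing no $\nu(\mu_i)$, such that $\Delta(\zeta^\nu)\neq0$
for all primitive $m^{\rm th}$ roots of unity $\zeta$. Let $M\to N$ be
the cyclic branched cover defined by $\nu$ modulo $m$.

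This cover is totally ramified along $L$. So $\pi_1(M)\to\pi_1(N)$ is
onto and $\ZZ^2$ is a plane for $M$. Each $\psi$ as above fibres $M$,
with connected fibre. The monodromy is a lift of $g$. It is
pseudo-Anosov, since the number of prongs at each marked point is
multiplied by $m$. Hence $M$ is hyperbolic~\cite{ThurstonFibred}. The
Riemann--Hurwitz formula gives
\begin{equation}
\label{Norm}
\|\psi\|=(m-1)\sum_i|\psi(z_i)|,
\end{equation}
and by continuity this holds on all of $\RR^2$.

It remains to compute Betti numbers. Choose a prime $p\neq m$ that does
not divide the nonzero integer $\prod_\zeta\Delta(\zeta^\nu)$. Let $K$
be a power of $p$, possibly $K=1$, and let $\eta$ be a character of $H$
with $\eta^K=1$. In $\ZZ[e^{2\pi i/mK}]$, modulo a prime above $p$, we
have $\Delta(\zeta^\nu\eta)\equiv\Delta(\zeta^\nu)\not\equiv0$. So
$H_1(X;\zeta^\nu\eta)=0$ by~\eqref{Acyclic}.

The preimage of $X$ in $M_K$ is a cover with deck group
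$\ZZ/m\times(\ZZ/K)^2$. Its first homology over $\CC$ is the sum of the
$H_1(X;\rho)$ over the characters of this group, and it surjects onto
$H_1(M_K;\CC)$. We have shown that the summands on which $\ZZ/m$ acts
nontrivially vanish. So $H_1(M_K;\CC)$ is the homology of the quotient
of $M_K$ by $\ZZ/m$. That quotient is a circle bundle over the torus
with Euler number $K^2$. Thus $b_1(M_K)=2$.

In particular $H^1(M;\ZZ)=\ZZ^2$. By~\eqref{Norm} the given sectors are
the cones over the faces of the norm ball, and each is fibred.
\end{proof}

\begin{theorem}
\label{Converse}
Let $A=-A$ be a finite set of primitive vectors in $\ZZ^2$. There is a
$d_0\geq2$ with the following property. Suppose that $D\colon A\to\ZZ$
satisfies $D(\phi)=D(-\phi)\geq d_0$. Then there is a closed,
orientable, hyperbolic three-manifold $M$ with $H^1(M;\ZZ)=\ZZ^2$ whose
set of strongly irreducible fibred classes is exactly $A$, and
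$\tau(\phi)=D(\phi)$ for all $\phi\in A$.
\end{theorem}

\begin{proof}
For each pair $\pm\phi\in A$ choose a basis $\{\phi,u\}$. Let $C_\phi$
be the sector on
\[
\lfloor D(\phi)/2\rfloor\,\phi+u
\qquad\text{and}\qquad
\lceil D(\phi)/2\rceil\,\phi-u,
\]
and let $C_{-\phi}=-C_\phi$. The Hilbert basis of $C_\phi$ consists of
these two vectors and $\phi$, and $\phi$ has coefficient $D(\phi)$. As
$D(\phi)$ grows, $C_\phi$ shrinks to the ray through $\phi$. Choose
$d_0$ so that these sectors meet only at the origin.

Take the lines bounding the $C_\phi$. If there are fewer than three, add
rational lines missing the interiors of the $C_\phi$. Subdivide each
sector other than the $C_\phi$ along the vectors of its Hilbert basis.
The subdivision is symmetric about the origin, so it is again cut out by
lines. Every sector is now either some $C_\phi$ or the cone on a basis
of $\ZZ^2$.

Apply Proposition~\ref{Fan}. The resulting manifold has $w=D$ on $A$ and
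$w=1$ on all other fibred classes. Choose $K\geq K_0$ with $b_1(M_K)=2$
and identify $H^1(M_K;\ZZ)$ with $\ZZ^2$ by $\phi_K\mapsto\phi$. By
Theorem~\ref{Main}, $M_K$ is the required manifold.
\end{proof}

\section{Questions}
\label{Questions}

The arguments above leave the following open.

\begin{itemize}
\item Does Theorem~\ref{Converse} hold in $\ZZ^b$ for $b\geq3$?

\item Is there an exact formula for the translation distance in deep
covers taken over the whole of $H^1(M;\ZZ)$, when $b_1(M)\geq 3$?

\item Can one take $d_0=2$ in Theorem~\ref{Converse}?

\item Is the number of fibrations of translation distance at least three
bounded in terms of the Heegaard genus?
\end{itemize}

\end{document}
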